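\documentclass[a4paper,11pt,reqno]{article}
\usepackage[body=17cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\bbP}{\mathbb P}\newcommand{\bbT}{\mathbb T}\newcommand{\bbR}{\mathbb R}
\newcommand{\cG}{\mathcal G}\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\md}{\mathrm d}\newcommand{\ve}{\varepsilon}\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Lyapunov exponent of a mean-field Coulomb plasma\\ and a threshold for robust propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ Langevin particles on the three-dimensional torus, coupled in mean-field scaling by the repulsive Coulomb force softened at length $N^{-\beta}$. We prove that the top Lyapunov exponent stays bounded if $\beta<1/2$, and is of exact order $\sqrt{\log N}$ if $1/2<\beta<3/5$. The thermostat is allowed to vanish as $N\to\infty$. In the second regime the particles become independent in law, while the It\^o map is exponentially unstable at a diverging rate, also in rough path topology.
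\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Robustness and the Coulomb interaction}
Pathwise methods for mean-field systems rest on a stability property. For a smooth interaction, a perturbation of the initial data or of the driving paths grows at most like $e^{Ct}$, with $C$ independent of the number $N$ of particles \cite{Do79,Ta84,CDFM}. Rough paths extend the pathwise approach considerably \cite{CL15,BCD}. In \cite{DFMS} they lead to a Sanov theorem and to a \emph{robust} propagation of chaos, which survives under continuous operations on the enhanced noise. None of these works covers the Coulomb force. One may ask whether this is a limit of the technique or a property of the dynamics.

Physicists have studied the same question since Miller \cite{Mi64} saw that nearby orbits of the $N$-body problem separate exponentially. How does the rate depend on $N$? The proposed answers range from $N^{-1/3}$ \cite{GS86} to $\log\log N$ \cite{GHH} and $\log N$ \cite{HM02}. We determine its order for a thermostatted plasma with softened charges.

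Let $p_u$ be the Gaussian density of variance $u$ on $\bbT=(\bbR/\mathbb Z)^3$, and put
\[ W_r=\frac12\int_{r^2}^\infty (p_u-1)\,\md u,\qquad\text{so that}\qquad -\Delta W_r=p_{r^2}-1 .\]
Thus $W_0$ is the periodic Coulomb potential, and $W_r$ is its softening at length $r$. For $\ve=N^{-\beta}$ and a friction $\gamma\in(0,1]$, let $Z=(X,V)$ solve
\begin{equation}\label{sde}
\md X_i=V_i\,\md t,\qquad \md V_i=(F_i-\gamma V_i)\,\md t+\sqrt{2\gamma}\,\md B_i,\qquad F_i=-\frac1N\sum_{j}\nabla W_\ve(X_i-X_j),
\end{equation}
with independent Brownian motions $B_1,\dots,B_N$. We start $Z$ from its invariant measure
\[\pi_N\propto\exp\Big(-\frac12\sum_i|v_i|^2-\frac1N\sum_{i<j}W_\ve(x_i-x_j)\Big),\]
which is ergodic \cite{MSH}. An infinitesimal perturbation $u=(\xi,\eta)$ of $(X,V)$ obeys
\begin{equation}\label{lin}
\dot\xi=\eta,\qquad\dot\eta=-\gamma\eta-H\xi,\qquad (H\xi)_i=\frac1N\sum_j\nabla^2W_\ve(X_i-X_j)(\xi_i-\xi_j).
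\end{equation}
Let $J_{s,t}$ be the propagator of \eqref{lin}. By the multiplicative ergodic theorem \cite{Ar98}, almost surely
\[\lambda_N:=\lim_{t\to\infty}\frac1t\log\|J_{0,t}\|=\inf_{t>0}\frac1t\,\E\log\|J_{0,t}\|,\]
and Lebesgue almost every initial vector grows at this rate. Translation invariance gives $\lambda_N\ge0$.

\begin{theorem}\label{main}
Let $0<\beta<3/5$, $\beta\ne1/2$. There are $\delta_0,c,C,N_0>0$, depending only on $\beta$, such that the following holds for $N\ge N_0$ and $N^{-\delta_0}\le\gamma\le1$.
\begin{enumerate}
\item[(i)] If $\beta<1/2$, then $\lambda_N\le C$.
\item[(ii)] If $\beta>1/2$, then $c\sqrt{\log N}\le\lambda_N\le C\sqrt{\log N}$.
\end{enumerate}
\end{theorem}

The transition cannot be seen in the law of finitely many particles at a fixed time. In both regimes the $k$-particle marginal of $\pi_N$ is within $C(kN^{\beta-1})^{1/2}$ of a product measure in total variation (Lemma~\ref{static}). It does affect robustness.

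\begin{corro}\label{ito}
Let $\mathrm{Lip}_t$ be the norm of the derivative of the It\^o map $B\mapsto Z(t)$ along $C^1$ directions that are constant after time $1$. Then $t^{-1}\log\mathrm{Lip}_t\to\lambda_N$ almost surely. In particular, in case (ii) there is no local Lipschitz bound $C_N(\omega)e^{Ct}$ with $C$ independent of $N$, whether the noise is measured in a H\"older norm or in the inhomogeneous rough path metric.
\end{corro}

Here is the mechanism. A passage at distance $r$ and relative speed $w$ turns a displacement of one particle into a velocity perturbation of its partner, with a factor of order $(Nwr^2)^{-1}$. Such passages occur at rate $Nwr\,\md r$. Every dyadic scale therefore contributes equally to the $\ell^1$ norm, which suggests $\frac{\md^2}{\md t^2}\|\xi\|\approx\log N\,\|\xi\|$. Passages with $r\gg N^{-1/2}$ spread the perturbation over more and more particles, until their contributions cancel. Passages with $r\ll N^{-1/2}$ concentrate it again, and so keep the growth going.

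The proof has two main obstacles. The tangent vector depends on the whole past, so it could be correlated with passages that are about to happen. We exclude this with a renewal inequality and the symplectic structure. Moreover, smooth displacement fields are hardly amplified by passages, so $\|\xi\|$ need not grow at all. We use instead the sum of the $N^{1-2b}$ largest entries, for a small $b>0$, and show that the noise quickly feeds this norm from any smooth mode.

We do not treat $\ve=0$ or $\gamma=0$. For $\beta>3/5$, slow pairs are strongly deflected before the noise separates them, and our comparison with free particles fails. We expect the order $\sqrt{\log N}$ to persist there. The repulsive sign is used only in Lemma~\ref{static}, but we make no claim about gravity.

Section~\ref{s:not} fixes notation. Section~\ref{s:up} proves the upper bound in (ii), and Section~\ref{s:exp} expands the tangent flow over short times. Part (i) is proved in Section~\ref{s:bdd}, the lower bound in Section~\ref{s:low}, and Corollary~\ref{ito} in Section~\ref{s:app}.

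\subsection{Relation to earlier work}
Goodman, Heggie and Hut \cite{GHH} identified heuristically the role of passages at distance $N^{-1/2}$ and the stabilizing effect of softening. The logarithmic count of couplings that decay like $|x|^{-3}$ is familiar from Anderson \cite{An58}. We know of no earlier rigorous result on the growth of $\lambda_N$ with $N$. Positivity of a Lyapunov exponent is usually hard to prove even with noise; see \cite{BBP} for a method based on Fisher information, which we do not use.

Mean-field limits for the Coulomb force are known with cut-offs larger than $N^{-1/2}$ \cite{LP17,HLP,FP25}, and without cut-off in the presence of velocity noise \cite{FW26}. He and Lin \cite{HL26} recently treated the deterministic system without cut-off for short times. They also point out that the stability coefficient of a passage at distance $N^{-1/2}$ is of order one. These works concern the convergence of the particle system, and do not address its Lyapunov exponent. The comparison with free particles by Girsanov's theorem is classical, and is also the starting point for interacting diffusions in \cite{DFMS}. We apply it to four particles at a time.

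\section{Basic notation and equilibrium estimates}\label{s:not}
Put $L=\log N$, $T=L^2$ and $a=(3/5-\beta)/100$. The number $\delta\le a/1000$ is chosen sufficiently small in terms of $\beta$, and $\delta_0=\delta/4$. Constants $c,C$ may depend on $\beta$, but not on $\delta$, $\gamma$ or $N$, and $N$ is large. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. We let $\ell_1,\ell_2,\ell_3$ be the powers of $2$ nearest to $N^{-\delta}$, $N^{-10\delta}$, $N^{-50\delta}$, and set
\[h=N^{-1/5},\qquad\theta=N^{-\delta/9}.\]
We write $\|\xi\|=\sum_i|\xi_i|$ and $\|u\|=\|\xi\|+\|\eta\|$.

For $0<r\le r'\le1$ let $K_r(x)=\int_{r^2}^2p_{2u}(x)\,\md u/u\asymp(|x|+r)^{-3}$. Then
\begin{equation}\label{ker}
|\nabla^2W_r|\le CK_r,\qquad|\nabla^2(W_r-W_{r'})|\le C\int_{r^2}^{r'^2}p_{2u}\frac{\md u}u,\qquad|\nabla W_r(x)|\le\frac C{(|x|+r)^2}.
\end{equation}
Put $k_{ij}=CK_\ve(X_i-X_j)/N$ and $k_i=\sum_{j\ne i}k_{ij}$, so that $\|Hg\|\le2\sum_ik_i|g_i|$ for every vector $g$.

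A \emph{free} particle solves \eqref{sde} with $F_i=0$. Started from $(x_j,v_j)$, its state at time $s\le1$ is Gaussian. Its position has mean
\[y_j(s)=x_j+e_sv_j,\qquad e_s=(1-e^{-\gamma s})/\gamma,\]
and variance $\sigma_s^2\asymp\gamma s^3$. Its velocity has mean $e^{-\gamma s}v_j$ and variance $\asymp\gamma s$. The correlation of the two is bounded away from $1$.

Let $\cG$ be the set of configurations such that, for all $s\in[0,1]$ and $y\in\bbT$:
\begin{enumerate}
\item[(G1)] $\max_j|v_j|\le L$, and $\#\{j:|y_j(s)-y|\le r\}\le C(Nr^3+L^2)$ for all $r>0$;
\item[(G2)] $\#\{j:|y_j(s)-y|\le r,\ |v_j-v|\le1\}\ge cNr^3$ for $N^{-1/20}\le r\le1$ and $|v|\le10$;
\item[(G3)] $|N^{-1}\sum_j\nabla^2W_r(y-x_j)|\le1$ for $N^{-1/100}\le r\le1$.
\end{enumerate}

\begin{lemma}\label{static}
The density of $\pi_N$ with respect to independent uniform positions and standard Gaussian velocities is at most $e^{C/\ve}$. The probability that $Z$ leaves $\cG$ before time $T$ is negligible.
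\end{lemma}

The proof is in the Appendix. The bound on marginals quoted in the Introduction follows by subadditivity of entropy and Pinsker's inequality. On $\cG$ we have
\begin{equation}\label{dens}
\frac1N\sum_jp_u(y-y_j(s))\le C\Big(1+\frac{L^2}{Nu^{3/2}}\Big),\qquad |F_i|^2\le C+\frac{CL^2}{N\ve}\,k_i .
\end{equation}
For the second bound, the particles farther than $N^{-1/3}$ from $X_i$ contribute $O(1)$ to $F_i$. To the remaining ones, at most $CL^2$ in number, we apply Cauchy--Schwarz.

\section{The renewal inequality and the upper bound}\label{s:up}
Our aim in this section is to bound the expected growth of $\|u\|$. We work with a filtration $(\cF_t)$ for which $B$ is a Brownian motion, and allow $u(0)$ to be any non-zero $\cF_0$-measurable vector. We write $\E_t=\E[\,\cdot\,|\cF_t]$.

Let $\tau$ be the first time $t$ at which $Z_t\notin\cG$ or $\max_i\int_{(t-\ell_1)^+}^t|F_i|^2\ge N^{-\delta/2}$. Let $\tilde Z$ be the process in which all forces are switched off at $\tau$. We denote by $\E^0$ the expectation for independent free particles started from the current configuration.

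\begin{lemma}\label{gir}
Let $g$ be a bounded function of the paths on $[t,t+\ell_1]$ of at most four particles. Then
\[|\E_tg(\tilde Z)-\E^0g|\le\theta\,\E^0|g|+\text{\rm(negligible)}\cdot\sup|g| .\]
\end{lemma}
\begin{proof}
Remove the stopped forces on these particles by Girsanov's theorem. The martingale in the exponent has quadratic variation at most $2N^{-\delta/2}/\gamma\le2N^{-\delta/4}$. Under both measures, the logarithm of the density therefore exceeds $\theta/3$ in modulus only with negligible probability.
\end{proof}
All functions to which we apply this lemma are bounded by a power of $N$. We omit the negligible terms when they are harmless.

\begin{lemma}\label{link}
Let $m(s)=CL+m_1(s)$, where $m_1(s)=CL^3N^{-1}(\ve+\sigma_s)^{-3}\one_{s<h}$. Then
\begin{equation}\label{eq:link}
\E_t[k_i(t+s)\one_{\tau>t+s}]\le m(s),\qquad\int m_1\le N^{2/5},\qquad\int s\,m_1(s)\,\md s\le N^{-10a}.
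\end{equation}
Moreover, $\E_t\int_t^{t+\ell}|F_i|^2\one_{s<\tau}\,\md s\le C\ell$ for $\ell\ge\ell_3$, and $\bbP(\tau\le T)$ is negligible.
\end{lemma}
\begin{proof}
For $s\le\ell_1$ apply Lemma~\ref{gir} to each $k_{ij}$. By \eqref{dens},
\[\E^0k_i(s)=\frac CN\sum_{j\neq i}\int_{\ve^2}^2p_{2u+2\sigma_s^2}(y_i(s)-y_j(s))\frac{\md u}u\le CL\Big(1+\frac{L^2}{N(\ve+\sigma_s)^3}\Big),\]
and $N\sigma_s^3\ge L^2$ for $s\ge h$. For $s>\ell_1$, condition first at time $t+s-\ell_1$. Direct integration gives
\[\int m_1\le\frac{CL^3}{N\ve^{7/3}\gamma^{1/3}},\qquad\int s\,m_1\le\frac{CL^3}{N\ve^{5/3}\gamma^{2/3}}.\]
Since $\beta<3/5$, this proves \eqref{eq:link}, and also $L^2(N\ve)^{-1}\int m_1\le N^{-10a}$. The bound on the force now follows from \eqref{dens}.

Khasminskii's lemma \cite{Kh59} says that a continuous increasing adapted process with $A_0=0$ and $\E_t[A_\infty-A_t]\le\alpha$ for all $t$ satisfies $\E e^{A_\infty/2\alpha}\le2$. Hence the stopped integral of $|F_i|^2$ over a given interval of length $\ell_1$ exceeds $N^{-\delta/2}/2$ with negligible probability. A union bound and Lemma~\ref{static} complete the proof.
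\end{proof}

Put $I(s,t)=\int_s^t\|H\xi\|$. For $t\ge t_0$,
\begin{equation}\label{duh}
\xi(t)=f(t)-\int_{t_0}^te_{t-s}(H\xi)(s)\,\md s,\qquad f(t)=\xi(t_0)+e_{t-t_0}\eta(t_0).
\end{equation}
Let $\tau'\le\tau$ be a stopping time and $\varphi(t)=\E_{t_0}[\|(H\xi)(t)\|\one_{\tau'>t}]$. Apply $H(t)$ to \eqref{duh}, and condition the integrand on $\cF_s$. This gives the \emph{renewal inequality}
\begin{equation}\label{ren}
\varphi(t)\le2m(t-t_0)\|f(t)\|+2\int_{t_0}^t(t-s)\,m(t-s)\,\varphi(s)\,\md s .
\end{equation}

\begin{prop}\label{upper}
There is $\Lambda=C\sqrt L$ such that, for $t_0\le t\le T$,
\begin{align*}
\E_{t_0}[I(t_0,t)\one_{\tau>t}]&\le N^{1/2}e^{\Lambda(t-t_0)}\|u(t_0)\|,\\
\E_{t_0}\big[(\|J_{t_0,t}\|+\|J_{t_0,t}^{-1}\|)\one_{\tau>t}\big]&\le N^3e^{(\Lambda+1)(t-t_0)}.
\end{align*}
Consequently $\lambda_N\le C\sqrt L$.
\end{prop}
\begin{proof}
Choose $\Lambda$ with $2\int_0^\infty s\,m(s)e^{-\Lambda s}\md s\le CL\Lambda^{-2}+2N^{-10a}\le1/2$. Multiply \eqref{ren} by $e^{-\Lambda(t-t_0)}$ and integrate to get the first bound. Since $\|u(t)\|\le(1+t-t_0)(\|u(t_0)\|+I(t_0,t))$, summing over $6N$ basis vectors bounds $\|J\|$.

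The matrix $H$ is symmetric, so $J^{\top}\Omega J=e^{-\gamma(t-t_0)}\Omega$ for the standard symplectic matrix $\Omega$. Thus $\|J^{-1}\|\le CNe^{t-t_0}\|J\|$.

Finally, $\|H\|\le CN^2$ always, so the event $\{\tau\le T\}$ contributes negligibly to $\E\log\|J_{0,T}\|$. Jensen's inequality gives $\lambda_N\le T^{-1}\E\log\|J_{0,T}\|\le\Lambda+2$.
\end{proof}

\section{The tangent flow over a short step}\label{s:exp}
We now show that, over a short step, the tangent flow is given by its first order expansion. The difficulty is the large integral of $m_1$: at a given time, $\xi$ might sit on particles that are about to have a close passage.

Call particle $i$ \emph{regular} on $[t,t+\ell_1]$ if $|V_i(s)-V_i(s')|\le L^2|s-s'|^{1/3}$ on this interval. Starting from $\cG$, irregularity has negligible probability, both for $\tilde Z$ and for free particles. Define the bad event
\[\mathcal B_t=\{\tau\le t+2\ell_1\}\cup\{\text{some particle is irregular on }[t,t+\ell_1]\}\cup\{I(t,t+h)>N^{-2a}\|u(t)\|\}.\]

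\begin{lemma}\label{buffer}
$\bbP(\mathcal B_t)\le N^{-4a}$ for $1\le t\le T-1$.
\end{lemma}
\begin{proof}
Only the third event needs an argument. Let $K=\lceil3/a\rceil$, $t_k=t+(k-K)h$, $n_k=\|u(t_k)\|$ and $I_k=I(t_k,t_{k+1})$. Fix $k<K$ and $A=2^pn_k$ with $0\le p\le2L$. Use \eqref{ren} with $t_0=t_k$, stopping also if $I(t_k,\cdot)$ exceeds $A$ before $t_{k+1}$. Then $\int_{t_k}^{t_{k+1}}\varphi\le A$, while $\bar\varphi=\int_{t_{k+1}}^{t_{k+2}}\varphi$ satisfies
\[\bar\varphi\le CLh\,n_k+CN^{-10a}(A+\bar\varphi).\]
So $\bar\varphi\le N^{-9a}A$. Apply Markov's inequality for each $k$ and $p$, and use Proposition~\ref{upper}. Outside an event of probability $N^{-5a}$ we obtain
\[I_k\le Nn_k,\qquad I_{k+1}\le2N^{-3a}\max(I_k,n_k)\quad(k<K),\qquad n_K\ge N^{-5}n_0 .\]
Suppose $I_k\le n_k/8$ for some $k<K$. Then $n_{k+1}\ge n_k/2$, so $I_{k+1}\le4N^{-3a}n_{k+1}$, and this persists up to the index $K$. Otherwise $I_K\le(16N^{-3a})^KI_0\le N^{-2}n_K$. In both cases $I_K\le N^{-2a}n_K$.
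\end{proof}

We shall measure $u$ in norms that may depend on the velocities, but stay within a factor $N$ of $\|\cdot\|$. Let $R$ be the factor by which such a norm of $u$ changes between $t$ and $t'\le t+2$. Proposition~\ref{upper} and the inequality $\log y\le5L+N^{-5}y$ give, for every event $E$,
\begin{equation}\label{cost}
\E_t[|\log R|\,\one_E\one_{\tau>t'}]\le CL\,\bbP_t(E)+N^{-1}.
\end{equation}
We call $\E_t[(L+|\log R|)\one_E]$ the \emph{cost} of $E$. Always $|\log R|\le CN^2$. Therefore the events $\mathcal B_t$, for $t\in\ell_3\mathbb N\cap[1,T-1]$, have total expected cost $o(1)$. Likewise, an interval of length at most $2$ at either end of $[0,T]$ changes the expected logarithm of the norm by at most $CL$.

\medskip\noindent\textbf{Conventions for a step.} A step has length $\ell\in[\ell_3,\ell_1]$. We shift its starting time to $0$ and condition on $\cF_0$, assuming that $\tau$ has not yet occurred. We normalize $\|u(0)\|=1$, and write $(x_i,v_i)$, $\xi$, $\eta$ for the initial values and $\mathcal B$ for the bad event. Functionals of the paths are evaluated on $\tilde Z$, which equals $Z$ outside $\mathcal B$. Put
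\[a_{ij}=\frac1N\int_{\ell^2}^\ell\nabla^2W_\ve(X_i-X_j)\,\md s,\qquad w_{ij}=\int_{\ell^2}^\ell k_{ij}\,\md s,\qquad Y_i=\sum_{j\ne i}a_{ij}(\xi_j-\xi_i).\]
Then $|a_{ij}|\le w_{ij}$. Since $\sigma_{\ell^2}^2\asymp\gamma\ell^6$, the bound \eqref{dens} gives
\begin{equation}\label{wb}
\E^0[w_{ij}\,|\,Z_i]\le\ell^{-10}/N,\qquad\sum_{j\ne i}\E^0[w_{ij}\,|\,Z_i]\le CL\ell ,
\end{equation}
where $Z_i$ is the path of particle $i$. The matrix $\bar w_{ij}=\E^0w_{ij}$ is symmetric.

\begin{lemma}\label{expand}
Let $\nu=\|\xi\|+\ell\|\eta\|$. Then
\[\E[\one_{\mathcal B^c}I(0,\ell)]\le CL\ell\nu,\qquad\E[\one_{\mathcal B^c}\|\xi(\ell)-\xi-e_\ell\eta\|]\le CL\ell^2\nu .\]
Moreover,
\[u(\ell)=\big(\xi+\ell\eta,\ (1-\gamma\ell)\eta+Y\big)+\mathsf r,\qquad\E[\one_{\mathcal B^c}\|\mathsf r\|]\le CL\ell^2 .\]
\end{lemma}
\begin{proof}
Use \eqref{ren}, stopping also if $I(0,\cdot)$ exceeds $N^{-2a}$ before time $h$. Since $\int_0^\ell s\,m\le CL\ell^2$ is small, we get $\int_0^s\varphi\le CL\nu s+2N^{-2a}$ for $h\le s\le\ell$. With \eqref{duh}, this gives the first two bounds. It also shows that the integral of $H\xi$ over $[0,\ell^2]$ may be put into $\mathsf r$, as may the variation of $\eta$ in the friction term. What remains is $\int_{\ell^2}^\ell H(s)(\xi(s)-\xi)\,\md s$. Arguing as for \eqref{ren}, its expected norm is at most $CL\ell^2+2\int_0^\ell s\,m\cdot\int_0^\ell\varphi\le CL\ell^2$.
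\end{proof}

The next lemma expresses the cancellation between weak passages.

\begin{lemma}\label{var}
Let $r_*=\ell^{10}$ and $\max(\ve,\ell^{-5}N^{-1/2})\le r\le r_*$. Define $a'_{ij}$ like $a_{ij}$, with $W_r-W_{r_*}$ in place of $W_\ve$. For deterministic $g_j\in\bbR^3$,
\[\E\Big|\sum_{j\ne i}a'_{ij}g_j\Big|^2\le C\theta L\ell\sum_{j\ne i}\bar w_{ij}|g_j|^2+\text{\rm(negligible)}\cdot\|g\|^2 .\]
\end{lemma}
\begin{proof}
For free particles the summands are independent given $Z_i$. Averaging over particle $j$ adds $\sigma_s^2$ to the variance in each heat kernel. So \eqref{dens} gives
\[\sum_j|\E^0[a'_{ij}|Z_i]|\le C\ell r_*^2/\sigma_{\ell^2}^2\le C\ell^{14}.\]
By Cauchy--Schwarz, the conditional mean contributes at most $C\ell^{14}\sum_j\bar w_{ij}|g_j|^2$.

For the variances, let $(x,w)$ be the relative state of the pair at a time $s\ge\ell^2$. Convolution with a Gaussian multiplies $K_r$ by at most $CL$. Given $(x,w)$, the expected remaining integral of $K_r$ is thus at most
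\[CL\int_0^\ell K_r(x+e_tw)\,\md t\le CLr^{-2}(1+|w|^{-1}).\]
Given $x$, the mean of $|w|^{-1}$ is at most $C(\gamma s)^{-1/2}\le\ell^{-2}$. Hence $\E^0|a'_{ij}|^2\le CL\ell^{-2}(Nr^2)^{-1}\bar w_{ij}\le CL\ell^8\bar w_{ij}$.

Finally expand the square and apply Lemma~\ref{gir} to each term. The off-diagonal errors sum to at most $C\theta\,\E^0\big(\sum_j\E^0[w_{ij}|Z_i]\,|g_j|\big)^2$. We bound this by Cauchy--Schwarz and \eqref{wb}.
\end{proof}

\section{Bounded exponent for large softening}\label{s:bdd}
\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $p=1/(1-\delta)$ and $\|u\|_p=\|\xi\|_{\ell^p}+\|\eta\|_{\ell^p}$, so that $\|u\|_p\ge N^{-\delta}\|u\|$. Take a step of length $\ell=\ell_3$ and put $r=\max(\ve,\ell^{10})$. Split $Y=Y^{\rm near}+Y^{\rm far}$ according to $W_\ve=(W_\ve-W_r)+W_r$.

The linear map $\xi\mapsto Y^{\rm near}$ has norm at most $CL\ell$ from $\ell^1$ to $L^1(\bbP;\ell^1)$, by \eqref{wb}. Since $\beta<1/2$, we have $\ve\ge\ell^{-5}N^{-1/2}$. So by Lemma~\ref{var} its norm from $\ell^2$ to $L^2(\bbP;\ell^2)$ is at most $C\sqrt\theta L\ell$. The Riesz--Thorin theorem gives $\E\|Y^{\rm near}\|_{\ell^p}\le\ell\|\xi\|_{\ell^p}$ for large $N$.

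For the far part, the diagonal term is bounded by (G3). The other term is $\mathcal S^*(\nabla^2W_0*\mathcal S\xi)$, where $\mathcal S\xi=N^{-1}\sum_jp_{r^2/2}(\cdot-X_j)\xi_j$. By \eqref{dens}, $\mathcal S$ and its adjoint are bounded between $L^p(\bbT)$ and $\ell^p$ with normalized counting measure. Convolution with $\nabla^2W_0$ is bounded on $L^p(\bbT)$ \cite{SW}. Thus $\|Y^{\rm far}\|_{\ell^p}\le C_p\ell\|\xi\|_{\ell^p}$ outside $\mathcal B$.

The remainder in Lemma~\ref{expand} has mean at most $CL\ell^2\le\ell\|u\|_p$. Hence $\E\log(\|u(\ell)\|_p/\|u\|_p)\le C_p\ell$, up to the cost of $\mathcal B$. Summing over the steps gives $\E\log(\|u(T)\|/\|u(0)\|)\le C_pT+CL$ for every $\cF_0$-measurable $u(0)$. By stationarity we may repeat this on consecutive intervals of length $T$. Choosing a vector that grows at rate $\lambda_N$, we get $\lambda_N\le C_p+1$.
\end{proof}

\section{The lower bound}\label{s:low}
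Now let $\beta>1/2$, and put $b=(2\beta-1)/10$ and $M=\lfloor N^{1-2b}\rfloor$. We take $\delta$ small compared with $b$. Let $\omega_i=(1+|v_i|^2)^{-1/2}$. We assume that $\sum_i\xi_i=\sum_i\eta_i=0$, a condition preserved by \eqref{lin}.

We first show that passages transfer the perturbation to new particles at a rate proportional to $L$. Then we treat smooth modes, and finally we combine the two estimates.

\subsection{Transfer to new particles}
Consider a step, and put $\sigma=\sigma_\ell$, $d_{ij}=\xi_j-\xi_i$ and $v_{ij}=v_i-v_j$. Call $i$ \emph{quiet} if $|v_i|\le11$ and $|\xi_i|+|\eta_i|\le N^{-1+b}$. At most $N^{1-b}$ labels violate the second condition. An ordered pair $(i,j)$ is \emph{admissible} if $i$ is quiet, $|v_{ij}|\ge1$ and $|d_{ij}|\ge N^{-1-b}$. For such a pair let
\[\alpha_{ij}=\frac{|v_{ij}\wedge d_{ij}|+\sqrt{\gamma\ell}\,|d_{ij}|}{|v_{ij}|},\qquad\cP_{ij}=\frac{L\alpha_{ij}}{N\sigma^3}\int_{\ell/2}^{3\ell/4}\one_{ij}(s)\,\md s,\]
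where $\one_{ij}(s)$ is the indicator of $|y_i(s)-y_j(s)|\le10\sigma$. Let $\cP$ be the sum of $\cP_{ij}$ over admissible pairs. By (G1), $\cP\le CL\ell$.

\begin{lemma}\label{prod}
There are a random variable $\Gamma\ge0$ and a random set $\cN$ of at most $N^{-b/2}M$ quiet labels such that
\[\min_{i\in\cN}|Y_i|\ge cN^{-1+3b},\qquad\sum_{i\in\cN}|Y_i|\ge c\min(\Gamma,1),\]
\[\E\Gamma\ge c\cP-N^{-1},\qquad\E\Gamma^2\le C\cP^2+N^{-1/2}.\]
\end{lemma}
\begin{proof}
\textsc{First step}: one passage. Fix an admissible pair and write $d=d_{ij}$, $x=X_i-X_j$, $w=V_i-V_j$, $\hat w=w/|w|$ and $\vartheta=|\hat w\wedge d|$. Let $g(x,w)=\vartheta/(N|x|^3)$ on the set where
\[\vartheta\ge N^{-b/10}|d|,\qquad|x\cdot\hat w|\le|x|/2,\qquad N^{3b}\le\frac\vartheta{|w||x|^2}\le N^{4b},\]
and $g=0$ elsewhere. Let $\chi_{ij}=\int_{\ell/2}^{3\ell/4}g(x(s),w(s))\one_{ij}(s)\,\md s$ if both particles are regular during the step, and $\chi_{ij}=0$ otherwise.

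For regular particles, $w$ varies by $o(1)$ during the step and $1/2\le|w|\le3L$. For such $w$, the support of $g$ lies in $\ve N^{2b}\le|x|\le2N^{-3b/2}$, and
\begin{equation}\label{logint}
\int g(x,w)\,\md x=\pi bL\vartheta/N\qquad\text{whenever }\vartheta\ge N^{-b/10}|d| .
\end{equation}

Suppose that $g>0$ at a time $s_0$, with values $x_0,w_0,\vartheta_0$, and put $r=|x_0|$. For $|s-s_0|\le r^{9/10}$, the point $x(s)$ is within $CL^2r^{6/5}$ of $x_0+(s-s_0)w_0$. This line passes at distance $\varrho\asymp r$ from the origin. At all other times $|x(s)|\ge|w_0||s-s_0|/4$. At distances larger than $cr$, the matrix $\nabla^2W_\ve$ differs from $\nabla^2(4\pi|x|)^{-1}$ by $O(1)$. Integration along the line therefore gives
\[a_{ij}=\frac{\mathsf O+O(L^2r^{1/5})}{2\pi N|w_0|\varrho^2},\]
where $\mathsf O$ annihilates $w_0$ and acts as a reflection on $w_0^\perp$. Since $L^2r^{1/5}=o(N^{-b/10})$, we get $|a_{ij}d|\asymp\vartheta_0/(N|w_0|r^2)$. Also, $g$ can be positive only at times within $Cr/|w_0|$ of $s_0$, where $|x|\asymp r$ and $\vartheta\asymp\vartheta_0$. Thus
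\begin{equation}\label{pass}
\chi_{ij}>0\quad\Longrightarrow\quad c_0N^{-1+3b}\le|a_{ij}d_{ij}|\le CN^{-1+4b}\quad\text{and}\quad\chi_{ij}\le C|a_{ij}d_{ij}| .
\end{equation}

\textsc{Second step}: moments. For free particles $(x(s),w(s))$ is Gaussian. At velocities compatible with regularity, its density is essentially constant in $x$ on the support of $g$, because $\sigma\ge N^{-O(\delta)}$. If $\one_{ij}(s)=1$, the density of $x(s)$ at $0$ is $\asymp\sigma^{-3}$. Given $x(s)=0$, the velocity $w(s)$ has variance $\asymp\gamma\ell$, and its mean is within $C\sqrt{\gamma\ell}$ of $e^{-\gamma s}v_{ij}$. The conditional mean of $\vartheta$ is then $\asymp\alpha_{ij}$, which is much larger than $N^{-b/10}|d|$. By \eqref{logint}, $\E^0\chi_{ij}\asymp\cP_{ij}$ up to a negligible error.

Now condition on the path of one of the two particles. The position density of the other one is at most $C\sigma^{-3}$. The conditional mean of $\vartheta$ is at most $C\alpha_{ij}(1+|G(s)|)$, where $G(s)$ is the normalized Gaussian fluctuation of the conditioned particle. By Cauchy--Schwarz, $\E^0[\chi_e\chi_{e'}]\le C\cP_e\cP_{e'}$ if the pairs $e,e'$ share at most one label. If they share both labels, we use $\chi_e\le CN^{-1+4b}$. With Lemma~\ref{gir}, this gives
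\[\E\sum_e\chi_e\ge c\cP-N^{-2},\qquad\E\Big(\sum_e\chi_e\Big)^2\le C\cP^2+N^{-1/2}.\]

\textsc{Third step}: other passages. Let $\Gamma$ be the sum of those $\chi_{ij}>0$ for which
\[\sum_{l\ne i,j}|a_{il}d_{il}|\le\tfrac12c_0N^{-1+3b}.\]
By \eqref{pass}, each $i$ occurs for at most one $j$, and then $|Y_i|\ge|a_{ij}d_{ij}|/2$. The discarded terms sum to at most
\[CN^{1-3b}\sum_{(i,j)}\chi_{ij}\sum_{l\ne i,j}w_{il}(|\xi_l|+N^{-1+b}).\]
Each summand involves three particles. Using Lemma~\ref{gir}, independence given $Z_i$, and \eqref{wb}, the mean of this sum is at most $CN^{-2b}\ell^{-10}\cP=o(\cP)$.

Let $\cN$ be the set of labels $i$ that occur in $\Gamma$. If there are more than $N^{-b/2}M$ of them, keep only $\lfloor N^{-b/2}M\rfloor$. These already give $\sum_\cN|Y_i|\ge cN^{b/2}\ge1$.
\end{proof}

We need two lower bounds for $\cP$. The second uses the seminorm
\[U(\xi)=\frac1{\ell N\sigma^3}\int_{\ell/2}^{3\ell/4}\sum_{|v_i|\le11,\ |v_{ij}|\ge1}|\xi_i-\xi_j|\,\one_{ij}(s)\,\md s\ \le\ C\|\xi\| .\]

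\begin{lemma}\label{Plow}
We have
\[\cP\ge cL\ell\sum_{j:\,|\xi_j|\ge N^{-1+b/2}}\omega_j|\xi_j|\qquad\text{and}\qquad\cP\ge c\,\ell\sqrt{\gamma\ell}\,\big(U(\xi)-N^{-b/3}\big).\]
\end{lemma}
\begin{proof}
Fix $j$ with $|\xi_j|\ge N^{-1+b/2}$. Choose a unit ball, centred in $\{|v|\le10\}$, at distance at least $1$ from the line $v_j+\bbR\xi_j$. By (G2), for each $s$ there are at least $cN\sigma^3-N^{1-b/4}\ge c'N\sigma^3$ labels $i$ with $v_i$ in this ball, $\one_{ij}(s)=1$ and $|\xi_i|+|\eta_i|\le N^{-1+b/4}$. These pairs are admissible and have $\alpha_{ij}\ge c\,\omega_j|\xi_j|$. This proves the first bound.

Since $\alpha_{ij}\ge\sqrt{\gamma\ell}\,|d_{ij}|/2L$, the admissible pairs contribute at most $C\cP/(\ell\sqrt{\gamma\ell})$ to $U$. Pairs with $|d_{ij}|<N^{-1-b}$ contribute at most $CN^{-b}$. Pairs in which $i$ is not quiet contribute at most
\[N^{-b}\sigma^{-3}+CN^{-b/2}+C\sum_{|\xi_i|\ge N^{-1+b/2}}|\xi_i| .\]
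The last sum is at most $C\cP/\ell$, by the first bound and $\omega_i\ge1/2L$.
\end{proof}

The particles that carry the perturbation must also keep it. The relevant quantity is $A_i=\sum_{j\ne i}a_{ij}$.

\begin{lemma}\label{self}
For each $i$ there is an event $E_i$ with $\bbP(E_i)\le\ell^2$ and $\E[|A_i|\one_{E_i^c}]\le C\ell\log(1/\ell)$.
\end{lemma}
\begin{proof}
Cut $W_\ve$ at the scales $r_1=\ell N^{-1/2}$, $r_2=\ell^{-5}N^{-1/2}$ and $r_*=\ell^{10}$. Let $E_i$ be the event that some particle is irregular, or comes within $Lr_1$ of $X_i$ during $[\ell^2,\ell]$. A regular pair that comes this close stays within $2Lr_1$ for a time at least $r_1/3$. By Lemma~\ref{gir} and \eqref{dens}, $\bbP(E_i)\le C\ell N(Lr_1)^3/r_1\le\ell^2$.

Outside $E_i$, the part $W_\ve-W_{r_1}$ contributes negligibly. By \eqref{ker} and \eqref{dens}, the parts $W_{r_1}-W_{r_2}$ and $W_{r_*}$ contribute at most $C\ell\log(1/\ell)$ in absolute mean. By Lemma~\ref{var}, the part $W_{r_2}-W_{r_*}$ contributes at most $C\sqrt\theta L\ell\le\ell$.
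\end{proof}

\subsection{Smooth modes}
The seminorm $U$ can be very small if $\xi$ is close to a smooth function of the positions. The noise destroys such a relation.

\begin{lemma}\label{mix}
There is an $\cF_0$-measurable $\ell'\in\{\ell_1/2,\ell_1\}$ with the following property. Let $U'$ be the seminorm $U$ for the step of length $\ell_2$ that starts at time $\ell'$. With probability at least $c-\bbP(\mathcal B)$, the event $\mathcal B$ does not occur and $U'(\xi(\ell'))\ge c\,\sigma_{\ell_1}\ell_1$.
\end{lemma}
\begin{proof}
Write $\sigma_1=\sigma_{\ell_1}$, $\sigma_2=\sigma_{\ell_2}$ and $\nu=\|\xi\|+\ell_1\|\eta\|\ge\ell_1$. For one of the two values of $\ell'$, the vector $f=\xi+e_{\ell'}\eta$ has $\|f\|\ge c\nu$.

In the integrand of $U'(f)$ at time $s$, keep only the pairs with
\[|v_i|\le10,\qquad|v_{ij}|\ge2,\qquad|y_i(\ell'+s)-y_j(\ell'+s)|\le10\sigma_1 .\]
For regular particles, the velocity constraints in $U'$ then hold automatically, so we drop them. Call the result $\tilde U$.

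For free particles, the predicted position $X_i(\ell')+e_sV_i(\ell')$ is Gaussian with mean $y_i(\ell'+s)$ and variance $\asymp\sigma_1^2$. So a retained pair is counted with probability $\asymp(\sigma_2/\sigma_1)^3$. Given the path of either particle, this probability is at most $C(\sigma_2/\sigma_1)^3$. A single pair contributes at most $N^{-1+O(\delta)}$. By Lemma~\ref{gir},
\[\E\tilde U^2\le C(\E\tilde U)^2+N^{-1/2},\]
and Lemma~\ref{poin} in the Appendix gives $\E\tilde U\ge c\sigma_1\|f\|$. By the Paley--Zygmund inequality, $\tilde U\ge c\sigma_1\nu$ with probability at least $c$.

Outside $\mathcal B$ we have $U'(\xi(\ell'))\ge\tilde U-C\|\xi(\ell')-f\|$. By Lemma~\ref{expand} the last norm has mean at most $CL\ell_1^2\nu$ on $\mathcal B^c$. This is $o(\sigma_1\nu)$, because $\sigma_1\ge c\ell_1^{13/8}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{A growing norm}
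Let $\mu=\kappa\sqrt L$, with $\kappa=\kappa(\beta)>0$ chosen below, and put
\[\zeta=\eta+\mu\xi,\qquad q_i=\omega_i\big(|\zeta_i|+\tfrac\mu2|\xi_i|\big).\]
Let $\Phi_0$ be the sum of the $M$ largest $q_i$. Equivalently,
\begin{equation}\label{kyfan}
\Phi_0=\max\Big\{\sum_ic_iq_i:\ 0\le c_i\le1,\ \sum_ic_i\le M\Big\}.
\end{equation}
Our norm is $\Phi=\max(\Phi_0,\rho\|u\|)$, where $\rho=N^{-19\delta}$.

\begin{prop}\label{grow}
For each $t\in\ell_3\mathbb N\cap[1,T-2]$ there is an $\cF_t$-measurable $\Delta\in\ell_3\mathbb N$, with $0<\Delta\le2\ell_1$, such that
\[\E_t\log\frac{\Phi(t+\Delta)}{\Phi(t)}\ge\frac{\mu\Delta}4-C\cdot\big(\text{\rm cost of }\mathcal B_t\cup\mathcal B_{t+\ell_1/2}\cup\mathcal B_{t+\ell_1}\big).\]
\end{prop}
\begin{proof}
Let $R$ be the ratio on the left. If $\tau\le t$, the cost term makes the claim trivial. Otherwise we use the conventions for a step. We work outside the three bad events, whose effect on the expectations below is covered by their cost.

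For $i$ in the set $\cN$ of Lemma~\ref{prod}, the initial values are much smaller than $|Y_i|$, and $\omega_i(\ell)\ge c$. So Lemma~\ref{expand} gives, for any step,
\begin{equation}\label{new}
\sum_{i\in\cN}q_i(\ell)\ge c\min(\Gamma,1)-C\mu\|\mathsf r\| .
\end{equation}

\textsc{First case}: $\Phi_0<\rho$. Take $\Delta=\ell'+\ell_2$, with $\ell'$ from Lemma~\ref{mix}. By Lemma~\ref{expand}, the norms $\|u(\ell')\|$ and $\|u(\Delta)\|$ lie in $[1/2,2]$ except on an event of probability $CL\ell_1$. That event costs $o(1)$ by \eqref{cost}, and outside it $R\ge1/2$.

By Lemmas~\ref{mix} and~\ref{Plow}, with probability at least $c$ the second step has
\[\cP\ge c\sqrt\gamma\,\ell_2^{3/2}\sigma_{\ell_1}\ell_1\ge cN^{-71\delta/4}.\]
By Lemma~\ref{prod} and the Paley--Zygmund inequality, $\Gamma\ge c\cP$ then holds with conditional probability at least $c$. The remainder in \eqref{new} has mean at most $CL\mu\ell_2^2=o(N^{-18\delta})$. So $\Phi_0(\Delta)\ge N^{-18\delta}$, and hence $R\ge N^\delta$, with probability at least $c$. It follows that $\E\log R\ge c\delta L-1\ge\mu\Delta/4$.

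\textsc{Second case}: $\Phi_0\ge\rho$. Take $\Delta=\ell=\ell_3$. Let $S$ consist of the $M$ labels with largest $q_i$, with the quiet ones deleted. The deletion lowers $\sum q_i$ by at most $C\mu N^{-b}$, and makes $S$ disjoint from $\cN$. Put
\[x=\frac\mu{\Phi_0}\sum_{i\in S}\omega_i|\xi_i|\in[0,2].\]
By Lemma~\ref{Plow}, $\cP\ge cL\ell\,(x\Phi_0/\mu-N^{-b})$.

Up to the remainder $\mathsf r$, Lemma~\ref{expand} reads $\xi(\ell)=(1-\mu\ell)\xi+\ell\zeta$ and $\zeta(\ell)=\zeta+(\mu-\gamma)\ell(\zeta-\mu\xi)+Y$. Therefore
\begin{equation}\label{old}
|\zeta_i(\ell)|+\tfrac\mu2|\xi_i(\ell)|\ge\big(1+\tfrac{\mu\ell}3\big)\big(|\zeta_i|+\tfrac\mu2|\xi_i|\big)-2\mu^2\ell|\xi_i|-|Y_i|-C\mu|\mathsf r_i| .
\end{equation}
Here $|Y_i|\le|A_i||\xi_i|+\sum_{j\ne i}w_{ij}|\xi_j|$. By \eqref{wb}, the last sum, added over $i\in S$, has mean at most $CN^{-2b}\ell^{-10}$. On the event $E_i$ of Lemma~\ref{self} we use $q_i(\ell)\ge0$ instead of \eqref{old}.

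It remains to follow the weights. For regular particles, $\omega_i(\ell)/\omega_i=1+O(L^2\ell^{1/3})$. It\^o's formula for $\log\omega_i$ gives $\omega_i(\ell)/\omega_i\ge1+M_i-D_i$. Here $M_i$ is centred with $\E M_i^2\le C\ell$, and $D_i=\int_0^\ell(C+|F_i|\one_{s<\tau})\,\md s=o(1)$ has $\E D_i\le C\ell$ by Lemma~\ref{link}.

Now use \eqref{kyfan} at time $\ell$, with $c_i=1-N^{-b/2}$ on $S$ and $c_i=1$ on $\cN$. From \eqref{new} and \eqref{old} we obtain $R\ge1+z-\cE$, where
\begin{align*}
z&=\frac{\mu\ell}3-2\mu\ell x-C\ell+\frac{c\min(\Gamma,1)}{\Phi_0}+\sum_{i\in S}\frac{q_i}{\Phi_0}(M_i-D_i)-\cE',\\
\cE&=\frac2{\Phi_0}\sum_{i\in S}\omega_i|\xi_i||A_i|\one_{E_i^c}.
\end{align*}
The term $\cE'\ge0$ collects $C\mu\|\mathsf r\|/\Phi_0$, the losses on the events $E_i$, the sums $\sum_jw_{ij}|\xi_j|$, and the deterministic errors of order $N^{-b/2}/\rho$. Since $\ell\asymp N^{-50\delta}$ and $\Phi_0\ge N^{-19\delta}$, its mean is at most $\ell^{3/2}$. The event $\{\cE'>L^{-4}\}$ thus costs $o(\ell)$. We discard it and replace $\cE'$ by $\min(\cE',L^{-4})$. Then $z\ge-1/4$.

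Lemmas~\ref{prod} and~\ref{self}, the bound $\cP\le CL\ell$, and $\ell L^2\ll\rho^2$ give
\[\E z\ge\frac{\mu\ell}3-2\mu\ell x+\frac{c_1L\ell x}\mu-C\ell,\qquad\E z^2\le C\ell,\qquad\E\cE\le\frac{C\delta L\ell x}\mu .\]
The constant $c_1>0$ does not depend on $\kappa$ or $\delta$. Choose $\kappa^2=c_1/2$, so that $\E z\ge\mu\ell/3-C\ell$ and $\E\cE\le C\delta\mu\ell x$.

On $\{\cE\le1/4\}$ we have $\log R\ge z-z^2-2\cE$. The complementary event has probability at most $4\E\cE$, and $z-z^2\le1/4$ always. If $x<L^{-3}$, that event costs $o(\ell)$ by \eqref{cost}. If $x\ge L^{-3}$, the terms $\frac\mu2\omega_i(\ell)|\xi_i(\ell)|$ with $i\in S$ alone give $R\ge x/4$, so we lose at most $C\,\E\cE\log(8/x)\le C\delta\mu\ell$. Altogether,
\[\E\log R\ge\mu\ell/3-C\delta\mu\ell-C\ell\ge\mu\ell/4\]
if $\delta$ is small and $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The upper bound is Proposition~\ref{upper}. For the lower bound, start at time $1$ and apply Proposition~\ref{grow} repeatedly until time $T-2$ is passed. The starting times of the steps are increasing stopping times with values in $\ell_3\mathbb N$. So the bad events have total expected cost $o(1)$, and
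\[\E\log\frac{\|u(T)\|}{\|u(0)\|}\ge\frac\mu4(T-3)-CL\ge\frac{\mu T}5\]
for every non-zero $\cF_0$-measurable $u(0)$ with vanishing sums. By stationarity the same holds on each interval $[kT,(k+1)T]$. Hence $\lambda_N\ge\mu/5=c\sqrt{\log N}$.
\end{proof}

\section{Application: instability of the It\^o map}\label{s:app}
\begin{proof}[Proof of Corollary~\ref{ito}]
The derivative of $Z$ in a direction $\psi$ solves \eqref{lin} with zero initial data and the additional force $\sqrt{2\gamma}\,\dot\psi$. Given a vector $u$, choose a cubic polynomial $\xi(t)$ with zero data at time $0$ and data $u$ at time $1$. Define $\psi$ on $[0,1]$ by $\sqrt{2\gamma}\,\dot\psi=\ddot\xi+\gamma\dot\xi+H\xi$. Since $H$ is bounded, the linear map from $\psi$ to the derivative of $Z(1)$ is bounded and has a bounded right inverse. Thus $\mathrm{Lip}_t\asymp\|J_{1,t}\|$, with constants independent of $t$. This proves the first claim.

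Translation by $s\psi$ moves the Brownian path, and its rough path lift, by $O(s)$ on $[0,t]$. The implied constant grows at most polynomially in $t$. So a local Lipschitz bound $C_N(\omega)e^{Ct}$ in either metric forces $C\ge\lambda_N$.
\end{proof}

\appendix
\section{Technical results and proofs}
\begin{proof}[Proof of Lemma~\ref{static}]
The potential $W_\ve$ has mean zero and non-negative Fourier coefficients. It satisfies $W_\ve\ge-C$ and $W_\ve(0)\le C/\ve$. Let
\[Q_n=\int\exp\Big(-\frac1N\sum_{i<j\le n}W_\ve(x_i-x_j)\Big)\,\md x .\]
Jensen's inequality shows that $Q_n$ increases with $n$, so $Q_N\ge1$. Positive definiteness gives $\sum_{i<j}W_\ve(x_i-x_j)\ge-NW_\ve(0)/2$. This proves the density bound.

The terms of the energy that involve $n$ given particles sum to at least $-Cn$. So the joint density of $n$ positions is at most $e^{Cn}Q_{N-n}/Q_N\le e^{Cn}$. The velocities are independent of the positions, so the same bound holds for $n$ of the points $y_j(s)$. A ball of radius $r$ therefore contains at least $n$ of these points with probability at most $(CNr^3/n)^n$. This is at most $e^{-L^2}$ when $n\ge C'(Nr^3+L^2)$.

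Under the product measure, Chernoff's and Hoeffding's inequalities show that a single condition in (G2) or (G3) fails with probability at most $\exp(-cN^{17/20})$. This beats the factor $e^{C/\ve}$.

All these estimates remain true with some room in the radii and constants. Take a union bound over a grid of mesh $N^{-10}$ in the parameters and in $t\in[0,T]$. The forces are bounded by $C\ve^{-2}$, so between grid times no particle moves by more than $N^{-4}$ in phase space, except with negligible probability. This proves the second claim.
\end{proof}

\begin{lemma}\label{poin}
Consider a configuration in $\cG$, and let $s\in[0,1]$ and $N^{-1/25}\le\sigma\le1/100$. If $\sum_if_i=0$, then
\[D:=\frac1{N\sigma^3}\sum_{|v_i|\le10,\ |v_i-v_j|\ge2}|f_i-f_j|\,\one_{|y_i(s)-y_j(s)|\le10\sigma}\ \ge\ c\,\sigma\|f\| .\]
\end{lemma}
\begin{proof}
Divide $\bbT$ into equal cubes with side between $\sigma$ and $2\sigma$. For a cube $Q$, let $f^\pm(Q)$ be the average of $f_i$ over the labels with $y_i(s)\in Q$ and $|v_i\mp(5,0,0)|\le1$. By (G1) and (G2), each of these two classes, and the whole cube, contains $\asymp N\sigma^3$ labels.

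Every velocity is at distance at least $2$ from one of the two velocity balls, and the balls are far from each other. Let $Q_j$ be the cube containing $y_j(s)$. Then
\[\sum_j\min_\pm|f_j-f^\pm(Q_j)|+N\sigma^3\sum_{Q,Q'}|f^+(Q)-f^-(Q')|\le CD,\]
where $Q'$ runs over $Q$ and the cubes that share a face with it. The discrete $\ell^1$ Poincar\'e inequality on the torus, applied to $f^+$, gives a constant vector $\bar f$ with $\sum_j|f_j-\bar f|\le CD/\sigma$. Since $f$ has zero sum, $\|f\|\le2\sum_j|f_j-\bar f|$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{An58} P.~W. Anderson, Absence of diffusion in certain random lattices, \emph{Phys. Rev.} 109 (1958).
\bibitem{Ar98} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{BCD} I. Bailleul, R. Catellier, F. Delarue, Solving mean field rough differential equations, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{BBP} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations, \emph{Invent. Math.} 227 (2022).
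\bibitem{CL15} T. Cass, T. Lyons, Evolving communities with individual preferences, \emph{Proc. London Math. Soc.} 110 (2015).
\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P.~K. Friz, M. Maurelli, Pathwise McKean--Vlasov theory with additive noise, \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{DFMS} J.-D. Deuschel, P.~K. Friz, M. Maurelli, M. Slowik, Enhanced Sanov and robust propagation of chaos, arXiv preprint (2016); published as: The enhanced Sanov theorem and propagation of chaos, \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{Do79} R.~L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979).
\bibitem{FP25} M. Feistl-Held, P. Pickl, On the mean-field limit for the Vlasov--Poisson system, arXiv:2504.01471.
\bibitem{FW26} X. Feng, Z. Wang, Modulated Gibbs measure and mean-field limit for 3D Vlasov--Poisson--Fokker--Planck equations, arXiv:2609.08640.
\bibitem{GHH} J. Goodman, D.~C. Heggie, P. Hut, On the exponential instability of $N$-body systems, \emph{Astrophys. J.} 415 (1993).
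\bibitem{GS86} V.~G. Gurzadyan, G.~K. Savvidy, Collective relaxation of stellar systems, \emph{Astron. Astrophys.} 160 (1986).
\bibitem{HL26} Z. He, Z. Lin, The mean-field limit for the three-dimensional Coulomb system with independent initial data, arXiv:2612.42283.
\bibitem{HM02} M. Hemsendorf, D. Merritt, Instability of the gravitational $N$-body problem in the large-$N$ limit, \emph{Astrophys. J.} 580 (2002).
\bibitem{HLP} H. Huang, J.-G. Liu, P. Pickl, On the mean-field limit for the Vlasov--Poisson--Fokker--Planck system, arXiv:1804.07002.
\bibitem{Kh59} R.~Z. Khasminskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{LP17} D. Lazarovici, P. Pickl, A mean field limit for the Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017).
\bibitem{MSH} J.~C. Mattingly, A.~M. Stuart, D.~J. Higham, Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise, \emph{Stochastic Process. Appl.} 101 (2002).
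\bibitem{Mi64} R.~H. Miller, Irreversibility in small stellar dynamical systems, \emph{Astrophys. J.} 140 (1964).
\bibitem{SW} E.~M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\bibitem{Ta84} H. Tanaka, Limit theorems for certain diffusion processes with interaction, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984.
\end{thebibliography}
\end{document}
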